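# The syzygies of the canonical ring of a stacky curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voight and Zureick-Brown bounded the degrees of the generators and relations of the canonical ring of a tame log stacky curve. We determine the degrees of the generators and all graded Betti numbers of this ring, for tame and wild curves over any field. Apart from sixteen known hypersurfaces, the answer is a single formula, with one term for the coarse curve and one explicit term for each stacky point. As an application, we obtain a sharp degree bound for syzygies of every order, in particular for rings of modular forms.

## 1. Introduction

### 1.1. Motivation: from Petri's theorem to syzygies

The theorems of Max Noether and Petri describe the generators and relations of the canonical ring of a curve. Since the work of Green [Gr], they have been seen as the first steps toward describing its whole minimal free resolution.

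Voight and Zureick-Brown took these first steps for stacky curves [VZB, Theorem 1.4.1]. Consider a hyperbolic tame log stacky curve over a perfect field, with signature $(g;e_1,\dots,e_r;\delta)$, and let $e=\max(1,e_1,\dots,e_r)$. They showed that its canonical ring has generators in degree at most $3e$ and relations in degree at most $6e$. If $g+\delta\ge2$, the bounds improve to $\max(3,e)$ and $2\max(3,e)$. Kobin and Zureick-Brown [KZB] have since extended the bounds $3e$ and $6e$ to wild curves.

How many generators and relations are there in each degree? What is the rest of the resolution, and does it change when the stacky points move? We answer these questions in terms of the coarse curve.

### 1.2. Canonical rings and Betti series

A *stacky curve* $\mathscr X$ over a field $k$ is a smooth, proper, geometrically connected Deligne–Mumford stack of dimension one that is generically a scheme. We allow wild stabilizers, and we let $\Delta$ be any effective divisor on $\mathscr X$. The *canonical ring* is
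$$R=\bigoplus_{d\ge0}H^0(\mathscr X,\Omega(\Delta)^{\otimes d}).$$
Its Betti numbers are unchanged by field extension, so we take $k$ algebraically closed from now on.

Let $X$ be the coarse space, of genus $g$. Then $R=R_D:=\bigoplus_{d\ge 0} H^0(X,\lfloor dD\rfloor)$ for a $\mathbb Q$-divisor $D=K_X+B$, where $B=\sum_P c_PP$ and, for each $P$,
$$c_P=1-1/e_P\ \text{ with } e_P\in\mathbb Z_{\ge1},\qquad\text{or}\qquad c_P\ge1 \tag{1.1}$$
(see §3.1). The pair $(\mathscr X,\Delta)$ is *hyperbolic* if $\deg D>0$. We call $P$ an *orbifold point* if $0<c_P<1$, and a *heavy point* if $c_P\ge1$. The heavy points are the wild points and the points of $\Delta$. We use the following notation:

- $r$ is the number of orbifold points, and $e_1\le\dots\le e_r$ are their orders;
- $e$ is the largest denominator of any $c_P$;
- $\delta=\deg\lfloor B\rfloor$, and $\epsilon=1$ if $\delta=0$, while $\epsilon=0$ otherwise;
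- $a$ is the least $d\ge1$ with $R_d\ne0$ (computed in Lemma 3.2), and $\gamma=\deg\lfloor aD\rfloor$.

In the setting of [VZB], all heavy coefficients equal $1$, and $r,e,\delta$ have the same meaning as there.

Let $w_1,\dots,w_N$ be the degrees of a minimal set of generators of $R$, and let $S\to R$ be the corresponding presentation. Put
$$\beta_{i,j}=\dim_k\operatorname{Tor}^S_i(R,k)_j,\qquad b_i(t)=\sum_j\beta_{i,j}t^j .$$
Thus $b_1$ counts minimal relations. The resolution has length $N-2$, since $R$ is Cohen–Macaulay of dimension two. We define the *Betti series*
$$\Theta(R)=\frac{1+\sum_{i=1}^{N-2}(-1)^i\,b_i(t)\,u^{\ell(i)}}{\prod_{j=1}^N(1-ut^{w_j})}\in\mathbb Z[t][[u]], \tag{1.2}$$
where $\ell(i)=i+1$, except that $\ell(N-2)=N$ when $\delta=0$.

At $u=1$ this is the Hilbert series, in which Betti numbers can cancel. In $\Theta(R)$ nothing is lost. The coefficient of $u$ is $\sum_j t^{w_j}$, which determines the denominator, and the numerator then displays each $b_i$ separately.

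### 1.3. Main result

We first define the local terms. A fraction $c=p/q$ in lowest terms with $q>1$ has a unique *predecessor* $p'/q'$ satisfying $pq'-p'q=1$ and $0<q'<q$. Starting from $c_P$, take predecessors until an integer is reached. Let $1=q_0<q_1<\dots<q_s$ be the denominators that occur, and put
$$\theta_P=\sum_{j\,:\,q_j>a}\frac{ut^{q_j}}{(1-ut^{q_{j-1}})(1-ut^{q_j})}. \tag{1.3}$$
There is one proviso. If $\delta=1$ and $q_1\ge3$, then the term $j=1$, when present, is replaced by
$$\frac{u(t^{q_1}+t^{q_1+1})}{(1-ut^2)(1-ut^{q_1})}. \tag{1.4}$$
At an orbifold point the denominators are $1,2,\dots,e_P$. So $\theta_P=0$ if $e_P\le a$, and otherwise the sum telescopes to
$$\theta_P=\frac{u(t^{a+1}+\dots+t^{e_P})}{(1-ut^a)(1-ut^{e_P})}. \tag{1.5}$$

Next we attach a series to $X$. If $X$ is nonhyperelliptic, by which we always mean that $g\geq 3$ as well, put $\Theta_X=\Theta(R_{K_X})$. If $g=1$ or $X$ is hyperelliptic, put
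$$\Theta_X=\frac{1+(g-2)u(t+t^2)+u^2t^3}{(1-ut)^2}.$$

**Main Theorem 1.1.** *Let $(\mathscr X,\Delta)$ be hyperbolic. Then either $\delta=0$ and $R$ is one of the sixteen hypersurface rings in the Appendix, or*
$$\Theta(R)=\Theta_0+\sum_P\theta_P,$$
*where $\Theta_0$ is given by the following table.*

| Case | $\Theta_0$ |
|---|---|
| $g=0$ | $\dfrac{1-\epsilon ut^{a+1}}{1-ut^a}+\gamma\,\dfrac{u(t^a+\dots+t^{2a-1})}{(1-ut^a)^2}$ |
| $g\ge1,\ \delta=0$ | $\Theta_X$ |
| $g\ge1,\ \delta=1$ | $\Theta_X+\dfrac{ut^2}{1-ut}+\dfrac{u(t^2+t^3)}{(1-ut)(1-ut^2)}$ |
| $g\ge1,\ \delta\ge2$ | $\Theta(R_{K_X+\lfloor B\rfloor})$ |

The degree bounds of [VZB] now extend to the whole resolution. Write $\tau_0=\max_j w_j$, and $\tau_i=\deg b_i$ for $1\le i\le N-2$. Put $E=\max(3,e)$, unless $\delta=1$ and some $c_P$ equals $1+1/e$, in which case put $E=e+1$. The latter case never occurs in the setting of [VZB].

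**Corollary 1.2.** *For hyperbolic $(\mathscr X,\Delta)$, we have*
$$\tau_i\le(i+1)E\qquad\text{for all } 0\le i\le N-2,$$
*except possibly for the finitely many signatures with $\delta=0$, $g\le1$, $r\le6$ and $e\le11$. For those that are not in the Appendix, the bound holds for $i<N-2$, and $\tau_{N-2}=1+\sum_j w_j$.*

*For every $e\ge2$ and $i\ge0$, some tame log stacky curve has $\tau_i=(i+1)\max(3,e)$.*

### 1.4. Extensions and discussion

The formula shows that the Betti table never depends on the positions of the orbifold points. When $\delta=1$, it does not depend on the position of the heavy point either.

In some cases the formula contains the Betti table of an ordinary curve. This is unavoidable: given the coefficients $c_P$, that table and the table of $R$ determine each other. What remains unknown about Betti numbers of stacky curves is therefore exactly the classical problem for ordinary curves. For a general complex curve $X$, Voisin's theorem [Vo] determines $\Theta_X$. For such $X$ and $\delta\le1$, every $\beta_{i,j}$ is then an explicit function of the signature.

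Rings of modular forms of even weight are canonical rings, with degree $d$ corresponding to weight $2d$ [VZB, Lemma 6.2.3]. So for every subgroup of finite index in $\mathrm{PSL}_2(\mathbb Z)$, the $i$th syzygies of this ring lie in weight at most $6(i+1)$.

### 1.5. Previous work on syzygies of weighted curves

Besides [VZB] and [KZB], generators and relations have been studied for spin canonical rings [LRZ] and for $\mathbb Q$-divisors in genus zero and one [OD, CFO]. Raising a coefficient through its best lower approximations, as we do in §5, is an idea from these papers.

Wagreich [Wag] studied rings of automorphic forms as surface singularities. In genus zero these singularities are rational or minimally elliptic, and Wahl [Wah] obtained their total Betti numbers from the tangent cone. The genus zero case of our theorem should be viewed as an explicit graded form of his result, with a different proof. For toric surfaces, see also [C+].

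Brown–Erman [BE], Banks–Cobb–Sayrafi [BCS] and Wei [Wei] study weighted syzygies of line bundles on ordinary curves. Wei's results include ordinary hyperelliptic canonical rings.

Writing the Hilbert series as an initial term plus orbifold terms is familiar from orbifold Riemann–Roch [BRZ]. Papadakis and Reid [PR] observed that unprojection can produce an orbifold point of order two on a curve. The additivity that we use is a form of the known formula for Betti numbers of fiber products [Ge, A+]. Its Gorenstein variant is parallel to results on connected sums of Artinian rings [A+, ACLY].

### 1.6. Organization and description of proof

We divide $R$ by a general element of degree $a$. The irrelevant ideal of the quotient is a direct sum of local pieces and one global piece, except that it has codimension one in such a sum when $\delta=0$. In §2 we construct an invariant that is additive over the pieces, and we compute the correction for codimension one. In §3 we prove the decomposition. In §4 we deduce the theorem for a class of base cases that contains all the curves of [VZB]. In §5 we reach the remaining curves by induction and prove Corollary 1.2. Examples are in §6.

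## 2. Koszul homology

In this section we collect the algebra that we need. All graded algebras are commutative and finitely generated, with $A_0=k$ and irrelevant ideal $A_+$.

### 2.1. An additive invariant

Let $\mathbf z=(z_1,\dots,z_m)$ be homogeneous generators of $A$ of positive degree, and let $M$ be a finitely generated graded $A$-module. Writing $H_i(\mathbf z;M)$ for Koszul homology, put
$$\kappa_{\mathbf z}(M)=\sum_{i,d}\dim H_i(\mathbf z;M)_d\,(-u)^it^d,\qquad \Lambda_{\mathbf z}=\prod_j(1-ut^{\deg z_j}),\qquad \Psi_A(M)=\frac{\kappa_{\mathbf z}(M)}{\Lambda_{\mathbf z}}.$$

**Lemma 2.1.**

(a) *The quotient $\kappa_{\mathbf z}(M)/\Lambda_{\mathbf z}$ is unchanged if we append to $\mathbf z$ a homogeneous endomorphism of $M$ that kills $H_*(\mathbf z;M)$.*

(b) *$\Psi_A(M)$ is independent of $\mathbf z$ and additive in direct sums. It depends on $A$ only through its image in $\operatorname{End}_k(M)$.*

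(c) *If $y\in A_n$ is injective on $M$ and $A_+M=yM$, then $\Psi_A(M)=h(t)/(1-ut^n)$, where $h$ is the Hilbert series of $M/yM$.*

*Proof.* Appending such an endomorphism, of degree $n$, breaks the long exact sequence of Koszul homology into short exact sequences. So it multiplies both $\kappa$ and $\Lambda$ by $1-ut^n$, which proves (a).

The ideal $A_+=(\mathbf z)$ kills Koszul homology. Hence two generating sequences give the same quotient as their concatenation, and (b) follows.

For (c), we have $H_*(\mathbf z,y;M)=H_*(\mathbf z;M/yM)$. The latter Koszul complex has zero differential, so $\kappa_{\mathbf z,y}(M)=h\Lambda_{\mathbf z}$. ∎

If $\mathfrak a$ is the irrelevant ideal of a graded algebra $k\oplus\mathfrak a$, we write $\psi(\mathfrak a)=\Psi_{k\oplus\mathfrak a}(\mathfrak a)$. By (b), $\psi$ is additive when $\mathfrak a$ is a direct sum of ideals.

We call $\mathfrak a$ *linear* if some homogeneous $y\in\mathfrak a$ is injective on $\mathfrak a$ and satisfies $\mathfrak a^2=y\mathfrak a$. In that case, with $h$ the Hilbert series of $\mathfrak a/y\mathfrak a$,
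$$\psi(\mathfrak a)=\frac{h(t)}{1-ut^{\deg y}}. \tag{2.1}$$

**Lemma 2.2.** *Let $F$ be a graded algebra that is finite over the subalgebra generated by $\mathbf z$. Suppose that $\mathbf z$ is linearly independent modulo $F_+^2$. Then $H_i(\mathbf z;F)\to H_i(\mathbf z;k)$ is zero for $i\ge1$, and*
$$\Lambda_{\mathbf z}+u\,\kappa_{\mathbf z}(F_+)=1+u\,(\kappa_{\mathbf z}(F)-1). \tag{2.2}$$

*Proof.* Let $V$ be the span of $\mathbf z$. Write a cycle as $\xi_0+\xi_1$, with $\xi_0\in\bigwedge^iV\otimes1$ and $\xi_1\in\bigwedge^iV\otimes F_+$. Then $\partial\xi_0$ has coefficients in $V$ and $\partial\xi_1$ has coefficients in $F_+^2$, so $\partial\xi_0=0$. For $i\ge 1$, the map $\bigwedge^iV\to\bigwedge^{i-1}V\otimes V$ is injective in every characteristic. Hence $\xi_0=0$.

The long exact sequence for $0\to F_+\to F\to k\to0$ now gives
$$\kappa_{\mathbf z}(F_+)=\kappa_{\mathbf z}(F)-1+(1-\Lambda_{\mathbf z})/u,$$
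which is (2.2). ∎

### 2.2. The Gorenstein correction

**Proposition 2.3.** *Let $C$ be a Gorenstein graded algebra of dimension one, with minimal generators $\mathbf z=(z_1,\dots,z_m)$, $m\ge2$, and Betti polynomials $b_i$. Let $F\supset C$ be a graded algebra such that $F/C\cong k(-\nu)$, $F$ has positive depth over $C$, and $F_+^2=C_+^2$. Then $b_{m-1}=t^{\nu+\sum\deg z_j}$, and*
$$\frac{1+\sum_{i=1}^{m-2}(-1)^ib_iu^{i+1}+(-1)^{m-1}b_{m-1}u^{m+1}}{\Lambda_{\mathbf z}}=1-ut^\nu+u\,\Psi_C(F_+).$$

*Proof.* Let $T$ be the polynomial ring on $\mathbf z$. Let $G_\bullet$ and $L_\bullet$ be the minimal $T$-resolutions of $C$ and $k(-\nu)$. They have lengths $m-1$ and $m$. The extension $0\to C\to F\to k(-\nu)\to0$ is represented by a chain map $\phi_i\colon L_{i+1}\to G_i$. Up to sign, the maps $\phi_i\otimes k$ are the connecting maps in Koszul homology.

Apply $\operatorname{Hom}_T(-,T)$. Since $C$ is Gorenstein, $G^*_\bullet$ is a minimal resolution of a shift of $C$, beginning with $G_{m-1}^*$. Likewise $L^*_\bullet$ is a minimal resolution of a shift of $k$, beginning with $L_m^*$. So $\phi^*$ lifts a module homomorphism $C\to k$, which is a scalar multiple of the augmentation. By Lemma 2.2 for $C$, the augmentation induces zero on $\operatorname{Tor}_j$ for $j\ge1$. Therefore $\phi_i\otimes k=0$ for $i<m-1$.

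Since $F$ has positive depth, $H_m(\mathbf z;F)=0$. Thus $\phi_{m-1}\otimes k$ is an injection between one-dimensional spaces. This gives the value of $b_{m-1}$, and also
$$\kappa_{\mathbf z}(F)=1+\sum_{i=1}^{m-2}(-u)^ib_i+t^\nu\Lambda_{\mathbf z}-(-u)^mb_{m-1}.$$
As $F_+^2=C_+^2$, Lemma 2.2 applies to $F$. Substituting into (2.2) finishes the proof. ∎

## 3. Hyperplane sections of the canonical ring

In this section we decompose the quotient of $R$ by a minimal generator.

### 3.1. Setup

Étale locally at $P\in X$, the stack is $[Y/G]$, where $Y$ is a smooth curve on which the stabilizer $G$ acts faithfully. Taking invariant sections gives $R=R_D$ with
$$c_P=(\mathfrak d+m)/\#G.$$
Here $\mathfrak d$ is the different exponent of $Y\to Y/G$, and $m\ge0$ is the multiplicity of $\Delta$; see [VZB, §§5.4–5.5] and [Ko, Proposition 7.1]. We have $\mathfrak d=\#G-1$ at tame points and $\mathfrak d\ge\#G$ at wild points, which gives (1.1).

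From now on we work only with $D$, choosing $K_X$ with support disjoint from that of $B$. We call $D$ *admissible* if it satisfies (1.1) and either $\deg D>0$, or $\deg D=0$ and $\delta>0$. We will prove the theorem for all admissible $D$.

Degree zero is allowed only to start the induction. In that case $g=0$, the divisor $aD$ is principal, and $R$ is a polynomial ring in one variable of degree $a$. The theorem then holds, both sides being $1/(1-ut^a)$.

Besides Riemann–Roch, we use two standard results, valid in every characteristic.

- (Demazure, Watanabe; see [Wat].) If $\deg D>0$, then $R_D$ is a finitely generated normal domain of dimension two. If moreover $D=K_X+\sum(1-1/e_P)P$, then $R_D$ is Gorenstein with canonical module $R_D(1)$. In particular, $N\ge3$ when $\delta=0$.
- (Max Noether; see [SD].) If $X$ is nonhyperelliptic, then $R_{K_X}$ is generated in degree one.

**Lemma 3.1.** *Let $D$ be admissible. Then $H^1(X,\lfloor dD\rfloor)=0$ for $d\ge2$, and also for $d=1$ if $\delta>0$.*

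*Proof.* By (1.1), the fractional part of $dc_P$ is at most $c_P$, and it is smaller than $c_P$ if $P$ is heavy. Hence
$$\lfloor dc_P\rfloor\ge(d-1)c_P,\quad\text{strictly if $P$ is heavy}. \tag{3.1}$$
So $\deg\lfloor dD\rfloor\ge2g-2+(d-1)\deg D$, strictly if $\delta>0$. ∎

**Lemma 3.2.** *Let $D$ be admissible.*

(a) *If $g\ge1$ or $\delta\ge2$, then $a=1$.*

(b) *If $g=0$, $\delta\le1$ and $r+2\delta\ge4$, then $a=2$.*

(c) *If $(g,\delta,r)=(0,0,3)$, then $a=3$ when $e_1\ge3$; $a=4$ when $e_1=2$ and $e_2\ge4$; and $a=6$ when $(e_1,e_2)=(2,3)$. Here $\gamma=0$ and $a<e$.*

(d) *If $(g,\delta,r)=(0,1,1)$ and $c$ is the heavy coefficient, then $a=\lceil1/(c-1)\rceil\le e_1$ and $\gamma=0$.*

*These cases are exhaustive. The denominator of each $c_P$ either divides $a$ or exceeds $a$.*

*Proof.* Admissibility excludes all other cases, and (a) is clear. In genus zero, $R_d\ne0$ exactly when $\deg\lfloor dD\rfloor\ge0$.

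In (b), $\deg\lfloor D\rfloor<0$ and $\deg\lfloor2D\rfloor\ge r+2\delta-4$. In (c), we evaluate $\deg\lfloor dD\rfloor=d-\sum_i\lceil d/e_i\rceil$ for $d\le6$. In (d), we have $1/e_1\le c-1<1$ and
$$\deg\lfloor dD\rfloor=\lfloor d(c-1)\rfloor-\lceil d/e_1\rceil ,$$
which gives $a$ and $\gamma$.

The last assertion follows by inspection. In (d), note that the denominator $q$ of $c$ satisfies $q(c-1)\ge1$, so $q\ge a$. ∎

### 3.2. Splitting off a point

Let $x\in R_n\smallsetminus R_+^2$ with $n\geq 1$, and put $C=R/xR$ and $\mathfrak m=C_+$. Since $x$ is a nonzerodivisor and a minimal generator, $C$ has the same Betti polynomials as $R$. It has one generator fewer, in degree $n$.

View $x$ as a rational function, and let $Z=\operatorname{div}x+nD\ge0$. Define $\mathbb Z$-graded rings $Q_P$ and $Q=\prod_PQ_P$ by
$$Q_{P,d}=\mathcal O_X(\lfloor dD\rfloor)_P\big/x\,\mathcal O_X(\lfloor(d-n)D\rfloor)_P .$$
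The ring $Q_P$ is zero unless $P\in\operatorname{supp}Z$.

Suppose $P\in\operatorname{supp}B$. Let $z$ be a local parameter, and write $[d,m]$ for the class of $z^{-m}$ in degree $d$. With $v=-\operatorname{ord}_Px$, the ring $Q_P$ has basis
$$[d,m],\qquad v+(d-n)c_P<m\le dc_P. \tag{3.2}$$
Multiplication adds the pairs, and a pair below this range is zero. Elements $[d,m]$ with $m=dc_P$ are units.

For $d\ge1$ there is an exact sequence
$$0\to C_d\to Q_d\to H^1(X,\lfloor(d-n)D\rfloor)\to H^1(X,\lfloor dD\rfloor). \tag{3.3}$$
(If $\deg D=0$, then $\mathfrak m$ and $Q$ are both zero.) Put
$$\mathfrak n=\bigoplus_{0<d\le n}C_d\ \oplus\ \bigoplus_{d>n}Q_d,\qquad F=k\oplus\mathfrak n,\qquad \mathfrak n_P=\bigoplus_{d>n}Q_{P,d}.$$
Then $F$ is a graded algebra containing $C$.

**Lemma 3.3.**

(a) *If $\delta>0$, then $\mathfrak m=\mathfrak n$ and*
$$\Theta(R)=\frac{1+u\psi(\mathfrak n)}{1-ut^n}.$$

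(b) *If $\delta=0$, then $\mathfrak n/\mathfrak m\cong k(-n-1)$, and $Q_{P,n+1}\not\subset\mathfrak m$ for every $P\in\operatorname{supp}Z$.*

(c) *Suppose that $R_d\to Q_{P,d}$ is zero for $0<d\le n$. Then $\mathfrak n$ is the direct sum of two ideals: $\mathfrak n_P$, and the projection of $\mathfrak n$ to $\prod_{P'\ne P}Q_{P'}$.*

*Proof.* Lemma 3.1 and (3.3) give $\mathfrak m=\mathfrak n$ in (a). The formula is then (2.2), applied to minimal generators of $C$.

If $\delta=0$, the same argument shows that $\mathfrak n/\mathfrak m$ is $H^1(X,K_X)\cong k$, placed in degree $n+1$. In this case $\lfloor(n+1)D\rfloor=K_X+\lceil nD\rceil$. So division by $x$ identifies $Q_{n+1}$ with the space of polar parts $H^0(\Omega_X(\lceil Z\rceil)/\Omega_X)$. The map to $H^1(X,K_X)$ is the sum of the residues, which is nonzero on the summand at each point of $Z$. This proves (b).

Part (c) is immediate from the definition of $\mathfrak n$. ∎

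### 3.3. A section of least degree

The linear system $|\lfloor aD\rfloor|$ has no base points unless $g\ge1$ and $\delta=1$. In that case its moving part is $|K_X|$ and its fixed part is the heavy point.

Choose $x\in R_a$ so that the corresponding member $\Gamma$ of the moving part is disjoint from $\operatorname{supp}B$. Since $a$ is least, $x$ is a minimal generator. At each $P\in\operatorname{supp}B$, its pole order is the largest among elements of $R_a$, so $R_a\to Q_{P,a}$ is zero. Lemma 3.3(c), with $n=a$, gives
$$\mathfrak n=\mathfrak n_\Gamma\oplus\bigoplus_{P\in\operatorname{supp}B}\mathfrak n_P,\qquad \mathfrak n_\Gamma=U\oplus\bigoplus_{d>a}Q_{\Gamma,d}. \tag{3.4}$$
Here $U=R_a/kx$ and $Q_\Gamma=\prod_{P\in\operatorname{supp}\Gamma}Q_P$.

Each $Q_{\Gamma,d}$ has dimension $\deg\Gamma$. If $\Gamma\ne0$, a member of the moving part disjoint from $\Gamma$ gives an element of $U$ that is a unit in $Q_\Gamma$.

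**Lemma 3.4.** *The following summands of (3.4) are linear, with $y$ and $h$ as in (2.1).*

| | Summand | $\deg y$ | $h(t)$ |
|---|---|---|---|
| (i) | $\mathfrak n_P$, for $P$ an orbifold point with $e_P>a$ | $e_P$ | $t^{a+1}+\dots+t^{e_P}$ |
| (ii) | $\mathfrak n_\Gamma$, for $g=0$ and $\gamma>0$ | $a$ | $\gamma(t^a+\dots+t^{2a-1})$ |
| (iii) | $\mathfrak n_\Gamma$, for $X$ hyperelliptic and $\delta\le1$ | $1$ | $(g-1)(t+t^2)$ |
| (iv) | $\mathfrak n_P$, for $g\ge1$, $\delta=1$ and $c_P=1$ | $2$ | $t^2+t^3$ |
| (v) | $\mathfrak n_P$, for $g\ge1$, $\delta=1$ and $c_P=3/2$ | $2$ | $2t^2+t^3$ |

*Proof.* In (i), we have $v=a-1$. With $l=d-m$, condition (3.2) reads
$$(l-1)e_P+a<d\le le_P .$$
So $\mathfrak n_P$ is spanned by the basis elements with $l\ge1$. The integer $l$ is additive in products, and the unit $y=[e_P,e_P-1]$ has $l=1$. Hence $\mathfrak n_P^2$ and $y\mathfrak n_P$ both equal the span of the elements with $l\ge2$. Those with $l=1$ give $h$.

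In (ii), $\dim U=\gamma=\dim Q_{\Gamma,a}$, so $\mathfrak n_\Gamma=Q_{\Gamma,\ge a}$. For a unit $y\in U$, we get $\mathfrak n_\Gamma^2=Q_{\Gamma,\ge2a}=y\mathfrak n_\Gamma$.

In (iii), choose a unit $y\in U$ and lift it to $H^0(K_X)$. The hyperelliptic pencil identifies $H^0(K_X)$ with the binary forms of degree $g-1$, and $x,y$ are coprime forms. Their multiples span all forms of degree $2g-2$. Thus $U^2=yU$, and
$$\mathfrak n_\Gamma^2=yU\oplus Q_{\Gamma,\ge3}=y\mathfrak n_\Gamma .$$
The value of $h$ follows from $\dim U=g-1$ and $\deg\Gamma=2g-2$.

In (iv) and (v), we have $a=1$, $v=0$ and $\mathfrak n_P=Q_{P,\ge2}$. The unit $y=[2,2c_P]$ gives $\mathfrak n_P^2=Q_{P,\ge4}=y\mathfrak n_P$. We read $h$ from (3.2). ∎

## 4. Base cases

In this section we keep the choice of $x$ from §3.3. We first treat the codimension one inclusion $\mathfrak m\subset\mathfrak n$, and then add up the summands.

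### 4.1. Log degree zero

When $\delta=0$, put
$$\mu=a\gamma+\sum_{e_P>a}(e_P-a).$$
By Lemma 3.2, this equals $2g-2+\sum_i(e_i-1)$ if $g\ge1$, and $\sum_i e_i-8$ if $g=0$ and $r\ge4$. Together with Lemma 3.2(c), these formulas show that $\mu\le2$ for exactly the sixteen signatures in the Appendix.

**Proposition 4.1.** *If $\delta=0$ and $\mu\ge3$, then $\mathfrak m^2=\mathfrak n^2$ and $\Psi_C(\mathfrak n)=\psi(\mathfrak n)$.*

*Proof.* By "summand" we mean a nonzero summand of (3.4). By Lemma 3.3(b), every summand $\mathfrak a$ satisfies
$$\mathfrak n=\mathfrak m+\mathfrak a. \tag{4.1}$$
Hence $\mathfrak n^2=\mathfrak m^2+\mathfrak a\mathfrak n=\mathfrak m^2+\mathfrak a^2$. For the first claim, it is enough to find one summand with $\mathfrak a^2\subset\mathfrak m^2$.

Suppose $X$ is nonhyperelliptic. The algebra $k\oplus\mathfrak n_\Gamma$ is the same for $D$ as for $K_X$. Noether's theorem and Lemma 3.3(b) for $K_X$ give $U^d=Q_{\Gamma,d}$ for $d\ge3$. Since $U\subset\mathfrak m$, we get $\mathfrak n_\Gamma^2=\sum_{d\ge2}U^d\subset\mathfrak m^2$.

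Otherwise every summand is of type (i), (ii) or (iii), and the numbers $h(1)$ add up to $\mu$.

Suppose there are three distinct summands $\mathfrak a,\mathfrak b,\mathfrak c$, and let $f,f'\in\mathfrak a$. By (4.1), there are $f_1\in\mathfrak b$ and $f_2\in\mathfrak c$ with $f+f_1\in\mathfrak m$ and $f'+f_2\in\mathfrak m$. Then $ff'=(f+f_1)(f'+f_2)\in\mathfrak m^2$.

If there are at most two summands, then one of them, say $\mathfrak a$, has $h(1)\ge2$. By Lemma 3.4, its element $y$ has degree different from $a+1$, so $y\in\mathfrak m$.

- If there is a second summand $\mathfrak b$, then $\mathfrak a^2=y\mathfrak n=y(\mathfrak m+\mathfrak b)=y\mathfrak m\subset\mathfrak m^2$.
- If $\mathfrak a=\mathfrak n$, then $y\mathfrak m\subset\mathfrak m^2\subset\mathfrak n^2=y\mathfrak n$, and $y\mathfrak m$ has codimension one in $y\mathfrak n$. Suppose $\mathfrak m^2=y\mathfrak m$. Then $C/yC$ is an Artinian Gorenstein ring whose maximal ideal has square zero, so its length is at most $2$. But $C$ and $\mathfrak n$ are free $k[y]$-modules of the same rank, so this length is $\mu\ge3$. Therefore $\mathfrak m^2=\mathfrak n^2$.

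We turn to the second claim. If there are at least two summands, then (4.1) shows that $\mathfrak m$ projects onto each of them. So $C$ and $F$ have the same image in the endomorphisms of each summand, and Lemma 2.1(b) applies.

If there is one summand and it is of type (i), (ii) or (iii), then $y\in\mathfrak m$ as above. Lemma 2.1(c) gives the same value over $C$ and over $F$.

The remaining case is that $X$ is nonhyperelliptic and $B=0$. Then $C$ is generated by a basis $\mathbf z$ of $U$, and $F$ is generated by $\mathbf z$ and one element $w$ of degree two. We may assume that $\mathbf z$ contains a unit $y$ of $Q$. Since $\mathfrak n/y\mathfrak n$ lies in degrees $1$ and $2$, the module $H_i(\mathbf z;\mathfrak n)$ lies in degrees $i+1$ and $i+2$. So $w$ kills it, and Lemma 2.1(a) applies. ∎

**Corollary 4.2.** *If $\delta>0$, or if $\delta=0$ and $\mu\ge3$, then*
$$\Theta(R)=\frac{1-\epsilon ut^{a+1}+u\psi(\mathfrak n_\Gamma)}{1-ut^a}+\sum_{P\in\operatorname{supp}B}\frac{u\psi(\mathfrak n_P)}{1-ut^a}. \tag{4.2}$$
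*In the second case, $b_{N-2}=t^{1+\sum w_j}$.*

*Proof.* For $\delta>0$, combine Lemma 3.3(a) with (3.4).

For $\delta=0$, the ring $C$ is Gorenstein of dimension one. A general section of large and sufficiently divisible degree is a unit in $Q\supset F$, so $F$ has positive depth. By Proposition 4.1, we may apply Proposition 2.3 with $m=N-1$ and $\nu=a+1$. Then (3.4) gives the formula. ∎

### 4.2. Basic divisors

We call an admissible $D$ *basic* if every heavy coefficient has denominator at most $a$, or if $\delta=1$ and the heavy coefficient is $3/2$. Every curve in the setting of [VZB] gives a basic divisor.

**Proposition 4.3.** *Main Theorem 1.1 holds for basic $D$.*

*Proof.* We evaluate (4.2). An orbifold point with $e_P>a$ contributes $\theta_P$, by Lemma 3.4(i) and (1.5). If $e_P\le a$, then $e_P\mid a$ by Lemma 3.2. In that case $P\notin\operatorname{supp}Z$, so it contributes $0=\theta_P$.

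Suppose $g=0$ or $\delta\ge2$. By Lemma 3.2, every heavy denominator divides $a$, so heavy points also contribute $0=\theta_P$. If $g=0$, the first term of (4.2) is $\Theta_0$, by Lemma 3.4(ii), or because $\mathfrak n_\Gamma=0$ when $\gamma=0$. If $g\ge1$ and $\delta\ge2$, apply (4.2) to $K_X+\lfloor B\rfloor$ with the same $x$. It has the same $\mathfrak n_\Gamma$ and no other summand, so the first term is $\Theta(R_{K_X+\lfloor B\rfloor})$.

Now suppose $g\ge1$ and $\delta\le1$. Then $\mathfrak n_\Gamma$ depends only on $X$ and $x$, and
$$\frac{1-ut^2+u\psi(\mathfrak n_\Gamma)}{1-ut}=\Theta_X .$$
For nonhyperelliptic $X$, this is (4.2) for $K_X$. For hyperelliptic $X$, it follows from Lemma 3.4(iii). For $g=1$, it holds because $\mathfrak n_\Gamma=0$. This settles the case $\delta=0$.

If $\delta=1$, the first term of (4.2) is therefore $\Theta_X+ut^2/(1-ut)$. The heavy coefficient is $1$ or $3/2$. By Lemma 3.4(iv) and (v), in both cases the heavy point contributes
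$$\frac{u(t^2+t^3)}{(1-ut)(1-ut^2)}+\theta_P. \qquad ∎$$

## 5. Inductive computation of the Betti series

In this section we lower one heavy coefficient at a time until we reach a basic divisor.

### 5.1. Inductive theorem: heavy points

Let $D$ be admissible but not basic. Then some heavy point $P$ has coefficient $c=p/q$ with $q>a$ and $(\delta,c)\ne(1,3/2)$. Let $c'=p'/q'$ be the predecessor of $c$, and put $D'=D-(c-c')P$ and $R'=R_{D'}$.

We call this step *special* if $\delta=1$ and $q'=1$. In a special step, $c'=1$, $p=q+1$ and $q\ge3$.

**Theorem 5.1.** *The divisor $D'$ is admissible and has the same $\lfloor B\rfloor$, $a$ and $\gamma$ as $D$. Moreover,*
$$\Theta(R)-\Theta(R')=\begin{cases}\dfrac{u(t^q+t^{q+1})}{(1-ut^2)(1-ut^q)}&\text{if the step is special},\\[3mm] \dfrac{ut^q}{(1-ut^{q'})(1-ut^q)}&\text{otherwise.}\end{cases}$$

*Proof.* If $c'<m/d\le c$ with $d>0$, then
$$d=q(mq'-p'd)+q'(pd-mq)\ge q .$$
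So $\lfloor dD'\rfloor=\lfloor dD\rfloor$ and $R'_d=R_d$ for $0<d<q$. Since $q>a$, the data $\lfloor B\rfloor,a,\gamma$ are unchanged. In particular $c'\ge1$. Also $R'_a\ne0$ gives $\deg D'\ge0$, so $D'$ is admissible.

Put $n=2$ in a special step and $n=q'$ otherwise. Then $n<q$ and $nc'\in\mathbb Z$. We claim that
$$\deg(\lfloor nD'\rfloor-P)>2g-2 .$$
By (3.1), the left side is at least $2g-2+(n-1)\deg D'+(c'-1)$, strictly if there is another heavy point. This proves the claim unless the step is special. In a special step, the left side is $4g-3+r$. This exceeds $2g-2$, because $\deg D'\ge0$ forces $r\ge2$ when $g=0$.

By the claim and Riemann–Roch, some $x\in R'_n$ has a pole of order exactly $nc'$ at $P$. For $0<d<n$, every element of $R_d=R'_d$ has pole order less than $dc'$ at $P$. In a special step this holds because $R_1=H^0(K_X+P)=H^0(K_X)$. Otherwise it holds because $dc'\notin\mathbb Z$. Hence $x$ is a minimal generator of both $R$ and $R'$.

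Apply §3.2 to both rings with this $x$, using primes for the objects attached to $D'$. Then $Q'_P=0$, and the local factors of $Q'$ and $Q$ agree at every other point. By (3.2), $Q_P$ has a basis consisting of the $[d,m]$ with
$$0\le pd-qm<n/q'.$$
Put $y=[q,p]$. There are two cases.

- If the step is not special, then $Q_P=k[y^{\pm1}]$. It vanishes in degrees $0<d\le n$. The ideal $\mathfrak n_P=yk[y]$ is linear, with $h=t^q$.
- If the step is special, then $Q_P=k[y^{\pm1},\eta]/(\eta^2)$ with $\eta=[1,1]$. Here $Q_{P,2}=0$ since $q\ge3$, and $R_1=H^0(K_X)$ maps to zero in $Q_{P,1}=k\eta$. The ideal $\mathfrak n_P$ is spanned by the $y^j$ and $y^j\eta$ with $j\ge1$. It is linear, with $h=t^q+t^{q+1}$.

In both cases Lemma 3.3(c) applies. Since $R_d=R'_d$ for $d\le n$, it gives $\mathfrak n=\mathfrak n'\oplus\mathfrak n_P$. By Lemma 3.3(a),
$$\Theta(R)-\Theta(R')=\frac{u\psi(\mathfrak n_P)}{1-ut^n},$$
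and (2.1) completes the proof. ∎

### 5.2. Main theorem

*Proof of Main Theorem 1.1.* We induct on the sum of the heavy denominators. Basic divisors, which include all those with $\delta=0$, are covered by Proposition 4.3.

If $D$ is not basic, take $D'$ as in Theorem 5.1. Passing from $D$ to $D'$ preserves $\Theta_0$ and all local terms, except that it removes the last term of $\theta_P$. That term has the form (1.4) exactly when the step is special. So it equals $\Theta(R)-\Theta(R')$, and the formula for $D$ follows from the formula for $D'$. ∎

### 5.3. Degree bounds

*Proof of Corollary 1.2.* The signature $(2;-;0)$ satisfies the bound, and the other signatures in the Appendix lie in the excluded range. So we may assume that the formula of the theorem holds.

Let $\mathcal A$ be the ring of series $\sum_n f_n(t)u^n$ with $\deg f_n\le nE$ for all $n$. Every $\theta_P$ lies in $\mathcal A$. Indeed $q_j\le e$, and in (1.4) we have $q_1+1\le e$ unless $c_P=1+1/e$.

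We next check that $\Theta_0\in\mathcal A$. In genus zero, Lemma 3.2 gives $a+\epsilon\le E$, and it shows that $\gamma>0$ only when $a\le2$. The explicit terms in positive genus lie in $\mathcal A$ because $E\ge3$.

This leaves the rings $R_{K_X}$ for $X$ nonhyperelliptic, and $R_{K_X+\lfloor B\rfloor}$ for $g\ge 1$ and $\delta\ge2$. Each has a regular sequence of two linear forms. By Riemann–Roch, the quotient vanishes above degree $3$. So the generators have degree at most $3$, and the Koszul complex of the quotient gives $\deg b_i\le3i+3$. Their Betti series therefore lie in $\mathcal A$.

Thus $\Theta(R)\in\mathcal A$. Its coefficient of $u$ shows that $w_j\le E$ for all $j$. The numerator of (1.2) then lies in $\mathcal A$, so $\tau_i\le\ell(i)E$. This is the required bound, unless $\delta=0$ and $i=N-2$.

In that case $\tau_{N-2}=1+\sum_j w_j$, by Corollary 4.2. The bound fails exactly when
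$$\varphi:=\sum_j(E-w_j)\le E .$$

- If $g\ge2$, there are at least two generators of degree one. So $\varphi\ge2(E-1)>E$.
- If $g=0$ and $r\ge5$, there are $r-3$ generators of degree two. So $\varphi\le E$ forces $r\le6$ and $E\le4$.
- Otherwise $\gamma=0$, and the theorem gives $\varphi=1+\sum_P\sum_{a<j\le e_P}(E-j)$. If $e\ge3$, then $\varphi\le E$ implies $1+\binom{e-a}2\le e$, so $e\le11$ because $a\le6$. If $g=1$, it also implies $1+r(E-2)\le E$, so $r\le2$.

For sharpness, consider the ring homomorphism $\mathcal A\to\mathbb Z[[u]]$ that keeps the coefficients of the monomials $u^nt^{nE}$. Take the signature $(0;e,\dots,e;2)$ with $r\geq 1$ orbifold points and $e\ge3$. Then $\Theta(R)$ maps to $1+ru/(1-u)$, so its numerator maps to $(1+(r-1)u)(1-u)^{r-1}$. Hence there are $r$ generators of degree $e$, and
$$\beta_{i,(i+1)e}=i\binom r{i+1}\qquad(i\geq 1).$$
For $(0;2,\dots,2;1)$ with $r\geq 3$, the series maps to $1+(r-2)u$. This gives $r-2$ generators of degree $3$, and $\beta_{i,3(i+1)}=i\binom{r-1}{i+1}$. Taking $r$ large proves the last assertion. ∎

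**Remark 5.2.** The adjustment of $E$ for wild curves is needed. A stabilizer $\mathbb Z/3$ in characteristic $3$ with different exponent $4$ has $c_P=4/3$. For $g\ge1$ and $B=\frac43P$, the largest pole orders at $P$ in degrees $1,2,3,4$ are $0,2,4,5$. So there is a generator of degree $4$. This case must also be excluded from the bound $\max(3,e)$ stated in [KZB, Theorem 1.1].

## 6. Examples

**Example 6.1 (Signature $(5;2;0)$).** Here $\theta_P=ut^2/((1-ut)(1-ut^2))$. Suppose $X$ is nonhyperelliptic. Its canonical model is either an intersection of three quadrics, or trigonal with $b_1=3t^2+2t^3$, $b_2=2t^3+3t^4$ and $b_3=t^6$. In both cases $R$ has generators in degrees $1,1,1,1,1,2$. For every position of the stacky point, the theorem gives the following.

| $X$ | $b_1$ | $b_2$ | $b_3$ | $b_4$ |
|---|---|---|---|---|
| nontrigonal | $3t^2+4t^3$ | $12t^4$ | $4t^5+3t^6$ | $t^8$ |
| trigonal | $3t^2+6t^3$ | $2t^3+12t^4+2t^5$ | $6t^5+3t^6$ | $t^8$ |

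**Example 6.2 (Signature $(0;5,5,5;0)$).** Here $a=3$ and $\gamma=0$, so
$$\Theta(R)=\frac{1+2u(t^4+t^5)+u^2t^9}{(1-ut^3)(1-ut^5)}.$$
The generators have degrees $3,4,4,5,5,5$, and
$$b_1=3(t^8+t^9+t^{10}),\qquad b_2=2(t^4+t^5)^3,\qquad b_3=3(t^{17}+t^{18}+t^{19}),\qquad b_4=t^{27}.$$
The generators and $b_1$ agree with [VZB, Table (IVa)].

**Example 6.3 (Modular forms on $\Gamma_0(13)$).** The signature is $(0;2,2,3,3;2)$, so $a=1$ and $\gamma=0$. The generators have degrees $1,2,2,2,2,3,3$, and
$$b_1=8t^4+6t^5+t^6,\qquad b_2=14t^6+20t^7+6t^8,\qquad b_3=9t^8+24t^9+12t^{10},$$
$$b_4=2t^{10}+12t^{11}+10t^{12},\qquad b_5=2t^{13}+3t^{14}.$$

## Appendix. Table of exceptional canonical rings

These are the signatures with $\delta=0$ and $\mu\le2$. Each ring has three generators and one relation. The degrees are taken from [VZB, Tables (Ia), (III) and (IVa)].

| Signature | Generators | Relation | Signature | Generators | Relation |
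|---|---|---|---|---|---|
| $(2;-;0)$ | 1, 1, 3 | 6 | $(0;3,3,4;0)$ | 3, 8, 12 | 24 |
| $(1;2;0)$ | 1, 4, 6 | 12 | $(0;3,3,5;0)$ | 3, 5, 9 | 18 |
| $(1;3;0)$ | 1, 3, 5 | 10 | $(0;3,4,4;0)$ | 3, 4, 8 | 16 |
| $(1;2,2;0)$ | 1, 2, 4 | 8 | $(0;2,4,5;0)$ | 4, 10, 15 | 30 |
| $(0;2,2,2,3;0)$ | 2, 6, 9 | 18 | $(0;2,4,6;0)$ | 4, 6, 11 | 22 |
| $(0;2,2,2,4;0)$ | 2, 4, 7 | 14 | $(0;2,5,5;0)$ | 4, 5, 10 | 20 |
| $(0;2,2,3,3;0)$ | 2, 3, 6 | 12 | $(0;2,3,7;0)$ | 6, 14, 21 | 42 |
| $(0;2,2,2,2,2;0)$ | 2, 2, 5 | 10 | $(0;2,3,8;0)$ | 6, 8, 15 | 30 |
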